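\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{remark}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{{\rm HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Restricted invertibility with prescribed marginals]{Restricted invertibility with prescribed marginals and partitions into Riesz sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

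\begin{document}

\begin{abstract}
We show that the subset in the weighted restricted invertibility principle can be taken at random, each column being selected with an explicit prescribed probability, at no cost in the constants. The same method shows that unit vectors with Bessel bound $B$ can be split into $r$ families with smallest singular value at least $\eps$ whenever $r\ge (B+2\log(1/\eps))/(1-\eps)^2$. This is asymptotically optimal as $B\to\infty$. In particular $B+2\log B+O(1)$ Riesz sequences suffice in the Feichtinger conjecture, where the previous bound was about $2B$ and $B$ are necessary. Finally, we show that for complex matrices the Goreinov--Tyrtyshnikov--Zamarashkin bound on square submatrices fails by a power of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a real or complex $n\times m$ matrix with columns $u_1,\dots,u_m$, and let $U_\sigma$ be the submatrix formed by the columns indexed by $\sigma\subset[m]=\{1,\dots,m\}$. Bourgain and Tzafriri \cite{BT} discovered that if the columns have norm one, then $U_\sigma$ is well invertible for some $\sigma$ of size comparable to $m/\|U\|^2$. In this paper we ask which columns can be made to appear in such a set, and how often.

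We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, $s_{\min}(U)=\min_{\|x\|=1}\|Ux\|$, and $\preceq$ for the order on Hermitian matrices. Logarithms are natural. Throughout, $D$ is a diagonal matrix with entries $\alpha_1,\dots,\alpha_m\ge0$, and $D_\sigma=\diag(\alpha_j)_{j\in\sigma}$.

After the work of Vershynin \cite{V}, Spielman and Srivastava \cite{SS} proved the next statement for $D=I$, and Youssef \cite{Y} proved it for all weights.

\begin{theoA}[Youssef]
Assume that $U\ne0$ and $\ker D\subset\ker U$, and let $\eps\in(0,1)$. There is a set $\sigma\subset\{j:\alpha_j\neq0\}$ with $|\sigma|\ge\lfloor(1-\eps)^2\|U\|_\HS^2/\|U\|^2\rfloor$ and
\begin{equation}\label{eq:A}
s_{\min}(U_\sigma D_\sigma^{-1})>\eps\,\frac{\|U\|_\HS}{\|D\|_\HS}.
\end{equation}
\end{theoA}

Marcus, Spielman and Srivastava \cite{MSS3}, Naor and Youssef \cite{NY} and Xie \cite{X} later replaced the stable rank $\|U\|_\HS^2/\|U\|^2$ by finer functions of the singular values. The factor $(1-\eps)^2$ itself is asymptotically sharp \cite[Section 1]{MSS3}. These theorems give one large set and do not say where it lies.

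Control over all the columns comes from the solution of the Kadison--Singer problem \cite{MSS2}. It implies the Feichtinger conjecture: unit vectors with $\|U\|^2\le B$ can be partitioned into $r(B)$ well invertible families. Bownik, Casazza, Marcus and Speegle \cite{BCMS} showed that $r(B)=O(B)$. The best estimate we know of follows by applying the paving theorem of \cite{LR} to $I-U^*U/B$.

\begin{theoB}[Leake--Ravichandran]
If the columns of $U$ have norm one and $\|U\|^2\le B<r^2/(2r-1)$, then $[m]$ can be partitioned into $r$ sets $\sigma$ with $s_{\min}(U_\sigma)\ge c(B,r)>0$.
\end{theoB}

This requires about $2B$ sets, twice as many as Theorem A suggests. Our results remove this loss. Call $\sigma\subset[m]$ \emph{admissible} if
\[
\|U_\sigma x\|>\|D_\sigma x\|\quad\text{for all }x\ne0 .
\]
The empty set is admissible. Our main theorem is the following.

\begin{theo}\label{main}
Let $U$ and $D$ be arbitrary, let $c_1,\dots,c_m\ge0$, and put $C=\sum_jc_ju_ju_j^*$. There is a random set $\sigma$, admissible with probability one, such that
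\[
\PP(j\in\sigma)=c_j\big(u_j^*(I+C)^{-1}u_j-\alpha_j^2\big)_+\qquad\text{for every }j\in[m].
\]
\end{theo}

For $D=0$ these are the marginals of the determinantal measure that gives $\sigma$ a weight proportional to $\det(U_\sigma^*U_\sigma)\prod_{j\in\sigma}c_j$. So passing from linear independence to a quantitative bound lowers the $j$-th marginal by at most $c_j\alpha_j^2$.

\begin{coro}\label{cor}
{\rm(a)} In the setting of Theorem A, there is a random set $\sigma\subset\{j:\alpha_j\ne0\}$ that always satisfies \eqref{eq:A} and for which
\[
\PP(j\in\sigma)\ge(1-\eps)\frac{\|U\|_\HS^2}{\|U\|^2}\left(\frac{\|u_j\|^2}{\|U\|_\HS^2}-\eps\frac{\alpha_j^2}{\|D\|_\HS^2}\right)\qquad\text{for every }j.
\]
{\rm(b)} For any $U\neq0$ and $D$, there is an admissible set $\sigma$ with
\[
|\sigma|\ge\sup_{c_1,\dots,c_m\ge0}\Big(\Tr C(I+C)^{-1}-\sum_jc_j\alpha_j^2\Big)\ge\frac1{\|U\|^2}\sum_j\big(\|u_j\|-\alpha_j\big)_+^2 .
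\]
\end{coro}

Summing (a) over $j$ gives Theorem A. Part (b), applied to $\eps\|U\|_\HS D/\|D\|_\HS$, gives it again by the triangle inequality, with a larger lower bound on $|\sigma|$ unless the $\alpha_j$ are proportional to the $\|u_j\|$. It also contains the estimate of \cite{NY} (Remark \ref{rq:NY}).

For a geometric example, take a John decomposition $I=\sum_jp_jx_jx_j^*$ with unit vectors $x_j$. Choose $u_j=\sqrt{p_j}\,x_j$, $\alpha_j=\eps\sqrt{p_j}$ and $c_j=(1-\eps)/\eps$. We get a random set of contact points with
\[
\Big\|\sum_{j\in\sigma}a_jx_j\Big\|\ge\eps\|a\|\ \text{ for all }a,\qquad \E\sum_{j\in\sigma}x_jx_j^*=(1-\eps)^2I.
\]
The systems used in \cite{Y} for the proportional Dvoretzky--Rogers factorization thus reproduce the whole decomposition on average.

With a logarithmic correction, the random set can be replaced by a partition.

\begin{theo}\label{partition}
Suppose that the columns of $U$ have norm one. Let $\eps\in(0,1)$ and let $r$ be an integer with
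\[
r\ge\frac{\|U\|^2+2\log(1/\eps)}{(1-\eps)^2}.
\]
Then $[m]$ can be partitioned into $r$ sets $\sigma$, possibly empty, with $s_{\min}(U_\sigma)\ge\eps$. In particular, one can take $\eps=1/r$ whenever $\|U\|^2\le r-2\log r-2$.
\end{theo}

The last condition is weaker than that of Theorem B for every $r\ge16$. For each fixed $\eps$, the bound on $r$ is optimal up to a factor $1+o(1)$ as $\|U\|\to\infty$. One expects that $r>B$ already gives a bound $c(B,r)>0$; for $r=2$ this is a conjecture recorded in \cite{LR}. We do not prove that statement, which we miss by an additive $2\log r+2$.

We use the expected characteristic polynomials and interlacing families of \cite{MSS2}, and the idea of a barrier from \cite{BSS,SS}. The new ingredients are a matrix-valued barrier, which is moved continuously in all the variables at once, and the differential inequality of Lemma \ref{key}. The closest earlier results are Theorem B and a theorem of Chen and Liu \cite{CL} on independent random vectors. Their estimates depend on the degrees of the polynomials, and ours do not.

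Section 2 contains the proof of Theorem \ref{main}. Section 3 proves Theorem \ref{partition} and discusses its consequences and its sharpness. Section 4 is independent of the others and concerns the selection of a full basis.

\section{Proof of Theorem \ref{main}}

We work over $\C$, which covers the real case. Let $\xi_1,\dots,\xi_m$ be independent, finitely supported random vectors in $\C^n$. Let $A_i=\E\,\xi_i\xi_i^*$, and let $\Xi$ be the matrix with columns $\xi_i$. An \emph{outcome} is a value that $\Xi$ takes with positive probability. For an $n\times n$ matrix $M$ and $\beta\in\R^m$, define the polynomial
\[
Q(M,\beta)=\E\det\begin{pmatrix}M&-\Xi\\ \Xi^*&\diag\beta\end{pmatrix}.
\]
Taking Schur complements, whenever the inverses exist,
\begin{equation}\label{eq:schur}
Q(M,\beta)=\det M\cdot\E\det\big(\diag\beta+\Xi^*M^{-1}\Xi\big)
=\beta_1\cdots\beta_m\,\E\det\Big(M+\sum_i\frac{\xi_i\xi_i^*}{\beta_i}\Big).
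\end{equation}
For any matrix $X$ we have $\E\det(X+t\xi_i\xi_i^*)=(1+t\partial_z)\det(X+zA_i)|_{z=0}$. Hence, as in \cite[Theorem 4.1]{MSS2},
\begin{equation}\label{eq:mixed}
Q(M,\beta)=\prod_{i=1}^m(\beta_i+\partial_{z_i})\det\Big(M+\sum_iz_iA_i\Big)\Big|_{z=0}.
\end{equation}
Thus $Q_i:=\partial_{\beta_i}Q$ is the polynomial of the family with $\xi_i$ removed, and
\begin{equation}\label{eq:rec}
Q(M+zA_i,\beta)=(\beta_i+\partial_z)\,Q_i(M+zA_i,\beta).
\end{equation}

A polynomial is \emph{stable} if it is identically zero, or if it does not vanish when all its variables lie in the open upper half-plane. By Hurwitz's theorem, giving a variable a real value preserves stability. If $p(z,w)$ is real and stable, so is $p(-z,-w)$. If moreover $p(\cdot,0)\not\equiv0$, then $p(\cdot,0)$ has only real roots $z_k$, and the real rational function $z\mapsto(\partial_wp/p)(z,0)$ has nonpositive imaginary part in the upper half-plane. By the classical description of such functions,
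\begin{equation}\label{eq:pick}
\frac{\partial_wp}{p}(z,0)=\gamma-\nu_0z+\sum_k\frac{\nu_k}{z-z_k},\qquad\gamma\in\R,\quad\nu_0,\nu_k\ge0.
\end{equation}
In particular this function is nonincreasing on every real interval where $p(\cdot,0)$ has no zero.

\begin{lem}\label{stable}
Let $M\succ0$, $Y,Y'\succeq0$, $\beta\in\R^m$ and $v,v'\in[0,\infty)^m$. Then
\[
(z,w)\longmapsto Q(M+zY+wY',\,\beta-zv-wv')
\]
is a real stable polynomial. The same holds for each $Q_i$.
\end{lem}

\begin{proof}
The polynomial $\det(M+zY+wY'+\sum z_iA_i)$ is real and stable \cite[Proposition 2.4]{BB}. If $p\not\equiv0$ is stable, then $\operatorname{Im}(\partial_{z_i}p/p)\le0$ when all the variables are in the upper half-plane. So $(\partial_{z_i}-b_i)p$ is stable as a polynomial in the old variables and a new variable $b_i$. Apply this for each $i$, then substitute $z_i=0$ and $b_i=-\beta_i+zv_i+wv_i'$, and use \eqref{eq:mixed}.
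\end{proof}

Let $\one=(1,\dots,1)$. For $M\succ0$, the polynomial $t\mapsto Q(M,\beta+t\one)$ has degree $m$, leading coefficient $\det M$, and only real roots. Let $\Omega$ be the set of pairs $(M,\beta)$ with $M\succ0$ for which all these roots are negative. It is open, and $Q>0$ on it.

\begin{lem}\label{interlace}
If $(M,\beta)\in\Omega$, then some outcome satisfies $\Xi^*M^{-1}\Xi+\diag\beta\succ0$.
\end{lem}

\begin{proof}
Conditioning on $\xi_1$ writes $Q(M,\beta+t\one)$ as an average of polynomials in $t$ with the same degree and leading coefficient. Each convex combination of them corresponds to another law of $\xi_1$, so it is real-rooted. They therefore have a common interlacing, and one of them has largest root at most that of the average (see \cite[Section 2.3]{MSS3}). Fix the corresponding value of $\xi_1$, continue with $\xi_2,\dots,\xi_m$, and conclude by \eqref{eq:schur}.
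\end{proof}

\begin{lem}\label{zerofree}
Let $(M,\beta)\in\Omega$. Then $Q_i(M-zA_i,\beta)>0$ for every $z\ge0$ such that $M-zA_i\succ0$.
\end{lem}

\begin{proof}
Apply \eqref{eq:pick} to $(t,w)\mapsto Q(M,\beta+t\one+we_i)$. It shows that $(Q_i/Q)(M,\beta+t\one)$ is nonincreasing for $t\ge0$. This ratio is positive for large $t$, so it is positive for all $t\ge0$.

Now let $p(z,t)=Q_i(M-zA_i,\beta+t\one)$, which is real and stable. While $M-zA_i\succ0$, the polynomial $p(z,\cdot)$ has a positive leading coefficient and $m-1$ real roots $t_k(z)$, which vary continuously. We have just shown that they are negative at $z=0$. As long as they remain negative,
\[
\sum_k\frac1{|t_k(z)|}=\frac{\partial_tp}{p}(z,0)
\]
is nonincreasing in $z$, by \eqref{eq:pick}. So no root can reach $0$, and $p(z,0)>0$.
\end{proof}

Write $\partial_Y$ for differentiation with respect to $M$ in the Hermitian direction $Y$. Our barrier is the Hermitian matrix $R=R(M,\beta)$ defined on $\Omega$ by
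\[
\partial_Y\log Q=\Tr(YR)\qquad\text{for all Hermitian }Y.
\]
We also set
\[
S_i=Q/Q_i>0,\qquad\kappa_i(M)=\|M^{-1/2}A_iM^{-1/2}\|.
\]
The next lemma shows that the harm done to $R$ by lowering $\beta_i$ can be repaired by lowering $M$ in the direction $A_i$.

\begin{lem}\label{key}
The following hold at every point of $\Omega$.
\begin{enumerate}
\item[(a)] $\partial_YR\preceq0$ for all $Y\succeq0$, and $\partial_{\beta_i}R\succeq0$.
\item[(b)] $S_i\ge\beta_i+\Tr(A_iR)$.
\item[(c)] If $S_i\ge\kappa_i(M)$, then $\big(S_i-\kappa_i(M)\big)^2\,\partial_{\beta_i}R\preceq-\partial_{A_i}R$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $y\in\C^n$. The first half of (a) is \eqref{eq:pick} applied to $Q(M+zY+wyy^*,\beta)$.

Let $q(z,w)=Q_i(M+zA_i+wyy^*,\beta)$. It is real and stable with $q(0,0)>0$, so
\[
q(z,0)=q(0,0)\prod_{k\ge1}(1+a_kz),\qquad a_k\in\R.
\]
If $a_k>\kappa_i(M)$, then $M-A_i/a_k\succ0$ and $q(-1/a_k,0)=0$, which contradicts Lemma \ref{zerofree}. Hence, with $a_0=0$,
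\begin{equation}\label{eq:ak}
a_k\le\kappa_i(M)\qquad\text{for all }k\ge0.
\end{equation}
By \eqref{eq:pick} there are numbers $\omega_k\ge0$ such that
\[
g(z):=\frac{\partial_wq}{q}(z,0)=g(0)-\sum_{k\ge0}\frac{\omega_kz}{1+a_kz}.
\]
Put
\[
f(z)=\beta_i+\frac{\partial_zq}{q}(z,0)=\beta_i+\sum_k\frac{a_k}{1+a_kz}.
\]
By \eqref{eq:rec}, $Q(M+zA_i+wyy^*,\beta)=q\cdot(\beta_i+\partial_z\log q)$ near $(0,0)$. In particular $f(0)=S_i$. Taking the logarithmic derivative in $z$ gives
\[
\Tr(A_iR)=\sum_ka_k-\frac1{S_i}\sum_ka_k^2\le S_i-\beta_i,
\]
which is (b). Taking the logarithmic derivative in $w$ gives
\[
y^*R(M+zA_i,\beta)y=g(z)+\frac{g'(z)}{f(z)}.
\]
The function $g$ does not depend on $\beta_i$. Since $g'(0)=-\sum\omega_k$, $g''(0)=2\sum\omega_ka_k$ and $f'(0)=-\sum a_k^2$, we obtain
\begin{align*}
y^*(\partial_{\beta_i}R)y&=\frac1{S_i^2}\sum_k\omega_k,\\
-y^*(\partial_{A_i}R)y&=\sum_k\omega_k\Big(1-\frac{2a_k}{S_i}+\frac{\sum_la_l^2}{S_i^2}\Big)\ge\frac1{S_i^2}\sum_k\omega_k(S_i-a_k)^2 .
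\end{align*}
The first line completes (a). Comparing the two lines and using \eqref{eq:ak} gives (c).
\end{proof}

We now start from $\beta=+\infty$, where $R=M^{-1}$, and follow a path along which $R$ cannot decrease.

\begin{prop}\label{flow}
Let $(M(s),\beta(s))$, $s_0<s\le s_1$, be a $C^1$ path with $M(s)\succ0$. Assume that $M(s)\to M_0\succ0$ and $\beta_i(s)\to+\infty$ for all $i$ as $s\to s_0$. Suppose that for each $s$ there are numbers $\lambda_i,\tau_i\ge0$ such that
\begin{equation}\label{eq:flow}
\tau_i\le\beta_i+\Tr(A_iM_0^{-1})-\kappa_i(M),\qquad-\beta_i'\le\lambda_i\tau_i^2,\qquad-M'\succeq\sum_i\lambda_iA_i .
\end{equation}
Then some outcome satisfies $\Xi^*M(s_1)^{-1}\Xi+\diag\beta(s_1)\succeq0$.
\end{prop}

\begin{proof}
Fix $\eta>0$, and evaluate $Q$, $R$ and $S_i$ at the point $(M(s),\beta(s)+2\eta\one)$. Call $s$ \emph{good} if this point is in $\Omega$ and
\[
\Tr(A_iR)>\Tr(A_iM_0^{-1})-\eta\qquad\text{for all }i.
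\]
This is an open condition. By \eqref{eq:schur}, the point is in $\Omega$ when all the $\beta_i(s)$ are positive, and $R\to M_0^{-1}$ as $s\to s_0$. So every $s$ close to $s_0$ is good.

Suppose that there is a first value $s_*$ that is not good. For $s<s_*$, Lemma \ref{key}(b) and \eqref{eq:flow} give
\begin{equation}\label{eq:S}
S_i\ge\tau_i+\kappa_i(M)+\eta .
\end{equation}
By Lemma \ref{key}(a), (c) and \eqref{eq:flow},
\[
\frac{dR}{ds}\succeq-\sum_i\lambda_i\,\partial_{A_i}R+\sum_i\beta_i'\,\partial_{\beta_i}R\succeq\sum_i(\lambda_i\tau_i^2+\beta_i')\,\partial_{\beta_i}R\succeq0 .
\]
Hence $R\succeq M_0^{-1}$ for $s<s_*$. Next, let $t_k$ be the roots of $t\mapsto Q(M,\beta+2\eta\one+t\one)$. By \eqref{eq:S},
\[
\sum_k\frac1{|t_k|}=\sum_i\frac1{S_i}\le\frac m\eta,
\]
so every $t_k$ is at most $-\eta/m$. By continuity, the point at $s_*$ is in $\Omega$ and satisfies $R\succeq M_0^{-1}$. Thus $s_*$ is good, a contradiction.

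Therefore $s_1$ is good. Apply Lemma \ref{interlace} and let $\eta\to0$, using that there are only finitely many outcomes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $h_j=u_j^*(I+C)^{-1}u_j-\alpha_j^2$ and $J=\{j:c_j>0,\ h_j>0\}$. We may assume that $J\ne\emptyset$. Fix $\theta\in(0,1)$ and a large integer $r$. For each $j\in J$, take $N_j=\lfloor\theta rc_jh_j\rfloor$ copies of the random vector
\[
u_j\otimes e_a\in\C^n\otimes\C^r,
\]
where the label $a$ is uniform in $[r]$ and all labels are independent. This labelling device comes from \cite{MSS2}. If $\xi_i$ is a copy attached to $j$, then $A_i=r^{-1}u_ju_j^*\otimes I_r$. For such an $i$ and for $0<s\le1$, set
\[
\lambda_i=\frac1{\theta h_j},\qquad\tau_i=\frac{\theta h_j}{s},\qquad\beta_i(s)=\tau_i-\alpha_j^2-h_j+\frac{\|u_j\|^2}{r},
\]
and let $M(s)=I+(1-s)\sum_i\lambda_iA_i$.

The choice of $N_j$ gives $M_0\preceq(I+C)\otimes I_r$, so $\Tr(A_iM_0^{-1})\ge\alpha_j^2+h_j$. Also $\kappa_i(M(s))\le\|u_j\|^2/r$, since $M(s)\succeq I$. The first condition in \eqref{eq:flow} follows, and the other two hold with equality. Finally $M(1)=I$, and for large $r$
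\[
-\beta_i(1)=\alpha_j^2+(1-\theta)h_j-\|u_j\|^2/r>\alpha_j^2 .
\]

Proposition \ref{flow} now gives a labelling for which $\Xi^*\Xi$ strictly dominates the diagonal matrix of the corresponding $\alpha_j^2$. In particular $\Xi$ is injective, so two copies attached to the same $j$ have different labels. For each $a\in[r]$, the indices $j$ having a copy labelled $a$ form an admissible set $\sigma_a$. If $a$ is uniform, then $\PP(j\in\sigma_a)=N_j/r$ for $j\in J$, and this probability is $0$ for $j\notin J$.

The marginal vectors of random admissible sets form a polytope, which is closed. Let $r\to\infty$ and then $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (a), replace $D$ by $\eps\|U\|_\HS D/\|D\|_\HS$ and take $c_j=(1-\eps)/(\eps\|U\|^2)$, so that $(I+C)^{-1}\succeq\eps I$. An admissible set contains no zero column, hence no index with $\alpha_j=0$.

The first inequality in (b) follows by summing the marginals. For the second, assume by homogeneity that $\|U\|=1$, and let $\phi(x)=x/(1+x)$. If $v$ is a unit eigenvector of $C$, its eigenvalue is $\sum_jc_j|u_j^*v|^2$, and $\sum_j|u_j^*v|^2\le1$. Since $\phi$ is concave and $\phi(0)=0$, summing over an eigenbasis gives $\Tr\phi(C)\ge\sum_j\phi(c_j)\|u_j\|^2$. It remains to note that
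\[
\sup_{c\ge0}\big(\phi(c)\|u_j\|^2-c\alpha_j^2\big)=(\|u_j\|-\alpha_j)_+^2.\qedhere
\]
\end{proof}

\begin{Rq}\label{rq:NY}
Let $s_1\ge s_2\ge\cdots$ be the singular values of $U$, let $1\le k\le\operatorname{rank}U$, and assume $\ker D\subset\ker U$. Taking all $c_j=1/t$ in Corollary \ref{cor}(b) and rescaling $D$ gives a set of size $k$ with
\[
\|D\|_\HS^2\,s_{\min}(U_\sigma D_\sigma^{-1})^2\ge\sup_{t>0}\Big(\sum_i\frac{ts_i^2}{t+s_i^2}-(k-1)t\Big).
\]
For $D=I$ this is essentially the bound found inside the proof in \cite[Section 4]{MSS3}. For $k\le l\le\operatorname{rank}U$, put $N=l-1+s_l^{-2}\sum_{i\ge l}s_i^2$. By concavity the sum above is at least $Nts_l^2/(t+s_l^2)$. So the supremum is at least
\[
s_l^2\big(\sqrt N-\sqrt{k-1}\big)^2\ge\frac{l-k+1}{4l}\sum_{i\ge l}s_i^2,
\]
which is the main estimate of \cite{NY} with an explicit constant.
\end{Rq}

\section{Partitions into Riesz sequences}

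In the last proof $M(s)\succeq I$ was all we used to bound $\kappa_i(M(s))$. But $M(s)$ is large along most of the path. Exploiting this makes the error only logarithmic.

\subsection{Independent random vectors}

The main theorem of \cite{MSS2} bounds the largest singular value of some outcome of $\Xi$. Here is a counterpart for the smallest one. Unlike the bound of \cite{CL}, it does not involve the ranks of the $A_i$.

\begin{theo}\label{selector}
Let $\xi_1,\dots,\xi_m$ be independent, finitely supported random vectors with $\E\|\xi_i\|^2\ge1$ and $\|A_i\|\le\kappa$, where $A_i=\E\,\xi_i\xi_i^*$. If $\eps\in(0,1)$ and
\[
\Big\|\sum_iA_i\Big\|+2\kappa\log\frac1\eps\le(1-\eps)^2,
\]
then some outcome satisfies $s_{\min}(\Xi)\ge\eps$.
\end{theo}

\begin{proof}
Let $b=\|\sum_iA_i\|>0$ and $F(x)=(1-x)^2-2\kappa\log(1/x)$. Then $F(\eps)\ge b>F(1)$. Increasing $\eps$ only strengthens the conclusion, so we may take it to be the largest solution of $F(x)=b$ in $(0,1)$. Then $F'(\eps)\le0$, and we have
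\begin{equation}\label{eq:eps}
b+2\kappa\log(1/\eps)=(1-\eps)^2,\qquad\kappa\le\eps(1-\eps).
\end{equation}

For $1<s\le1/\eps$, let $G(s)=b+2\kappa\log s$ and define, for all $i$,
\[
M(s)=\frac{I}{\eps s},\qquad\beta_i(s)=\frac{\eps sG(s)}{s-1}-\eps,
\]
\[
\lambda_i=\frac1{\eps s^2G(s)},\qquad\tau_i=\frac{\eps s}{s-1}\big(G(s)-\kappa(s-1)\big).
\]
The function $G(s)-\kappa(s-1)$ is concave. It is positive at $s=1$ and, by \eqref{eq:eps}, nonnegative at $s=1/\eps$. So $\tau_i\ge0$. As $s\to1$ we have $\beta_i\to+\infty$ and $M\to M_0=I/\eps$.

We check \eqref{eq:flow}. The first condition holds because $\Tr(A_iM_0^{-1})\ge\eps$, $\kappa_i(M)\le\kappa\eps s$ and $\tau_i=\beta_i+\eps-\kappa\eps s$. The second reads
\[
-\beta_i'=\frac{\eps\big(G-2\kappa(s-1)\big)}{(s-1)^2}\le\frac{\eps\big(G-\kappa(s-1)\big)^2}{G\,(s-1)^2}=\lambda_i\tau_i^2 ,
\]
which is true. The third holds because $-M'=I/(\eps s^2)$ and $G\ge b$.

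At $s=1/\eps$ we have $M=I$ and $\beta_i=\eps(1-\eps)-\eps=-\eps^2$. Proposition \ref{flow} completes the proof.
\end{proof}

\subsection{The Feichtinger and paving problems}

\begin{proof}[Proof of Theorem \ref{partition}]
Let $\xi_j=u_j\otimes e_{a_j}$, with independent uniform labels $a_j\in[r]$. Then $\|\xi_j\|=1$, $\|A_j\|=1/r$ and $\|\sum_jA_j\|=\|U\|^2/r$. Apply Theorem \ref{selector} and partition $[m]$ according to the labels. The last assertion follows from $r(1-1/r)^2\ge r-2$.
\end{proof}

\begin{coro}
Let $B\ge1$, $\eps\in(0,1)$, and let $r\ge(B+2\log(1/\eps))/(1-\eps)^2$ be an integer.
\begin{enumerate}
\item[(a)] Every sequence of unit vectors in a Hilbert space with Bessel bound $B$ is a union of $r$ Riesz sequences with lower Riesz bound $\eps^2$. In particular, it is a union of $B+2\log B+O(1)$ Riesz sequences.
\item[(b)] If $0\preceq P\preceq I$ is an $m\times m$ matrix with diagonal entries at most $1-1/B$, then $[m]$ can be partitioned into $r$ sets on which the principal submatrices of $P$ have norm at most $1-\eps^2/B$.
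\end{enumerate}
\end{coro}

\begin{proof}
For (a), apply Theorem \ref{partition} to the first $m$ vectors, let $m\to\infty$, and use the compactness of $[r]^{\mathbb N}$. For (b), write $I-P=V^*V$. Then $\|V\|\le1$ and the columns of $V$ have norm at least $B^{-1/2}$. After normalizing them we get a matrix $U$ with $\|U\|^2\le B$, and $s_{\min}(V_\sigma)^2\ge s_{\min}(U_\sigma)^2/B$.
\end{proof}

\subsection{Sharpness}

A unit vector repeated $B$ times needs $B$ sets, whatever $\eps$ is.

The factor $(1-\eps)^{-2}$ is forced by the Gaussian example mentioned in \cite[Section 1]{MSS3}. Fix an integer $L$ and $(1-\eps)^2<y<1$. Let $U$ be an $n\times Ln$ matrix of independent $N(0,1/n)$ entries, and let $n\to\infty$. With high probability all columns have norm $1+o(1)$ and $\|U\|^2\to(1+\sqrt L)^2$. For a fixed $\sigma$ of size $\lceil yn\rceil$, the Marchenko--Pastur law and Gaussian concentration show that, with probability $1-e^{-cn^2}$, a positive proportion of the singular values of $U_\sigma$ lie below a fixed number smaller than $\eps$. A union bound covers all such $\sigma$. So at least $L/y$ sets are needed, and we let $L\to\infty$ and $y\to(1-\eps)^2$.

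In Theorem \ref{selector}, the correction term cannot be made smaller than order $\kappa$.

\begin{prop}
Let $k\ge2$, $\kappa=1/(k+1)$ and $\delta>0$. There are independent, finitely supported random unit vectors with $\|A_i\|\le\kappa$ and $\|\sum_iA_i\|\le1-\kappa+\delta$, such that every outcome has $s_{\min}(\Xi)\le\delta$.
\end{prop}

\begin{proof}
Take a rooted tree of depth $h$ in which each internal vertex $v$ has $k$ groups of $L\ge k$ children. Let $(e_v)$ be an orthonormal basis indexed by the vertices. To each group below $v$ attach the vector $\sqrt\kappa\,e_v\pm\sqrt{1-\kappa}\,e_w$, where the sign and the child $w$ in the group are uniform and independent. The covariances are diagonal with norm $\kappa$, and their sum has norm at most $k\kappa+1/L=1-\kappa+1/L$.

In any outcome, the chosen edges contain a complete $k$-ary tree of depth $h$ starting at the root. Give its edges at level $t$ the coefficients $\pm k^{-t/2}$. Since $k\kappa=1-\kappa$, the signs can be chosen from the root downwards so that the linear combination vanishes at every vertex except the root and the leaves. The combination then has squared norm at most $2$, while the coefficient vector has squared norm $h$. Take $h$ and $L$ large.
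\end{proof}

\section{Square submatrices}

The examples above keep $|\sigma|/n$ away from $1$. At the other extreme, suppose that $UU^*=I_n$ and that we want $|\sigma|=n$. Remark \ref{rq:NY} gives $s_{\min}(U_\sigma)\ge1/(2\sqrt{nm})$, which has the same order as the classical maximal volume bound when $m\ge2n$. For real matrices, Goreinov, Tyrtyshnikov and Zamarashkin \cite{GTZ} conjectured that $1/\sqrt m$ can always be reached. Sengupta and Pautov \cite{SP} proved this for $n=2$. For complex matrices and $n=2$, Nesterenko \cite{N} showed that the bound holds with a smaller constant, which he determined.

We show that no constant works for all complex matrices. The real conjecture is not affected.

\begin{theo}\label{square}
Let $h\ge1$, $m=3^h$ and $n=(m+1)/2$. There is a complex $n\times m$ matrix $U$ with $UU^*=I_n$ such that every set $\sigma$ of size $n$ satisfies
\[
s_{\min}(U_\sigma)\le\sqrt{8/3}\;m^{-\log_32},\qquad\text{where }\log_32=0.63\ldots
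\]
\end{theo}

\begin{proof}
Let $\omega=e^{2\pi i/3}$. View a function $f$ on $\{0,1,2\}^h$ as a triple $(f_0,f_1,f_2)$ of functions on $\{0,1,2\}^{h-1}$, and write $\E$ for the uniform average. Define $W_0=\C$ and
\[
W_h=\Big\{f:\ f_0,f_1,f_2\in W_{h-1},\ \sum_a\omega^a\,\E f_a=0\Big\}.
\]
This space contains the constants, and its dimension is $d_h=3d_{h-1}-1=(3^h+1)/2$. Let $W_h^0$ be its hyperplane of functions with mean zero. Call $\sigma\subset\{0,1,2\}^h$ \emph{full} if restriction to $\sigma$ is a bijection from $W_h$ onto $\C^\sigma$, and \emph{short} if it is a bijection from $W_h^0$ onto $\C^\sigma$.

Let $h\ge1$, let $\sigma$ be full or short, and let $\sigma_0,\sigma_1,\sigma_2$ be its three parts. Restriction to $\sigma_a$ is injective on $W_{h-1}^0$ and maps $W_{h-1}$ onto $\C^{\sigma_a}$. So each $\sigma_a$ is full or short. By counting, a full set has exactly one short part, and a short set has exactly one full part.

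We claim that there is $f\in W_h$ with $\E f=1$ such that
\begin{enumerate}
\item[(i)] if $\sigma$ is short, then $f=0$ on $\sigma$ and $\E|f|^2=2^h$;
\item[(ii)] if $\sigma$ is full, then $\E|f1_\sigma|^2=2^{-h}$ and $\E|f|^2\ge\frac38\,2^h$.
\end{enumerate}
For $h=0$ take $f=1$. For $h\ge1$, let $g_a$ be the function given by induction for $\sigma_a$. Let $b$ be the index of the part whose type differs from the other two, and put
\[
f_a=(1+\lambda\omega^{a-b})\,g_a .
\]
For every $\lambda$ we have $f\in W_h$ and $\E f=1$.

If $\sigma$ is short, take $\lambda=-1$. Then $f_b=0$, so $f$ vanishes on $\sigma$. Since $|1-\omega|^2=3$, we get $\E|f|^2=\frac13\cdot2\cdot3\cdot2^{h-1}=2^h$.

If $\sigma$ is full, take $\lambda=1/2$. Since $|1+\omega/2|^2=3/4$, the two full parts give $\E|f1_\sigma|^2=\frac13\cdot2\cdot\frac34\cdot2^{1-h}=2^{-h}$. The short part gives $\E|f|^2\ge\frac13\cdot\frac94\cdot2^{h-1}$. This proves the claim.

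Let $U^*$ be an isometry from $\C^n$ onto $W_h\subset\C^m$, and let $|\sigma|=n$. If $\sigma$ is not full, then $U_\sigma$ is singular. If it is full, then by (ii)
\[
s_{\min}(U_\sigma)^2=\min_{0\ne f\in W_h}\frac{\E|f1_\sigma|^2}{\E|f|^2}\le\frac83\,4^{-h}.\qedhere
\]
\end{proof}

\end{document}
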